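# Geometric properties of thermal qudit states of arbitrary spin: recovering the Hamiltonian from the invariants

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the map that sends a Hamiltonian with linear and quadratic terms in the angular momentum to the trace invariants of its thermal state. All spins $J$, anisotropies and field directions are considered. We show that for $J\ge 9/2$ the invariants determine $\beta H$ up to rotations, time reversal and an additive constant. The only exceptions are the pairs $\epsilon(J_z+J+\frac12)^2$ and $\epsilon(2J_z+\frac12)^2$. The threshold is sharp: we construct further isospectral families for $1\le J\le4$, and find all isospectral pairs for $J=4$. A generic Hamiltonian is determined if and only if $J\ge3$. The derivation uses coordinates on the simplex given by the Laurent coefficients of an elliptic function. For the Lipkin-Meshkov-Glick model at known field and temperature, the invariants determine the two couplings, up to their exchange, for every $J\ge3/2$.

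**Keywords:** *thermal states, qudit simplex, trace invariants, inverse spectral problem, LMG model*

## 1. Introduction

Finite quantum systems admit useful geometric descriptions [1]. The eigenvalues of an $n$-level density matrix define a point of a simplex, the $p$-space. The traces $t_k={\rm Tr}\,\rho^k$, $k=2,\dots,n$, define a point of the invariant space, or $t$-space. For a thermal state these points move with the temperature and with the control parameters of the Hamiltonian.

López-Saldívar, Castaños, Cordero, Nahmad-Achar and López-Peña [2] developed this picture for $J=1$ and $J=3/2$. They found the thermal curves of linear Hamiltonians, and mapped the phase diagram of the Lipkin-Meshkov-Glick (LMG) model [3] into the simplex. The phases appear there as sectors, distinguished by the order of labelled energy levels. These labels are lost in $t$-space, together with the eigenvectors. It is therefore natural to ask how much of the Hamiltonian the geometric picture retains.

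Much is known about the direct problem for arbitrary spin. The level crossings of quadratic spin Hamiltonians were located by Keçecioğlu and Garg [4] (see also [5]). These Hamiltonians are related to Heun operators and elliptic potentials [6–8], and Takemura [9] showed that polynomial-type solutions of Heun's equation correspond to singular points free of logarithms.

The inverse problem is familiar in spectroscopy, where low energy moments have long been used to extract quadrupole parameters [10]. For spin $3/2$ the levels do not suffice. This is the ambiguity problem of Mössbauer spectroscopy, which is resolved there with line intensities [11]. Isospectral families also occur in Heisenberg clusters [12]. We know of no earlier global uniqueness result for a quadratic spin Hamiltonian in an arbitrary field.

In this work the thermal map of [2] is extended to all such Hamiltonians and all $J$. Two Hamiltonians are called *equivalent* if they differ by a rotation, possibly time reversal, and an additive constant. We prove the following about the classes of $\beta H$ that share a point of $t$-space.

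1. For $J\le2$, a generic class shares its point with a continuum of others.
2. For $J\ge5/2$, at most five classes share a point. For $J=5/2$, uniqueness fails on a non-empty open set.
3. For $J\ge3$, uniqueness holds outside a set of positive codimension.
4. *For $J\ge9/2$, the only inequivalent Hamiltonians that share a point are, up to equivalence,*
$$
\beta H=\epsilon\left(J_z+J+\tfrac12\right)^2\quad\text{and}\quad \beta H=\epsilon\left(2J_z+\tfrac12\right)^2,\qquad \epsilon\in\mathbb R\setminus\{0\}. \tag{1}
$$
The same conclusion follows from the central moments of the spectrum up to order ten, but not from those up to order nine.
5. For every $1\le J\le4$ there is a further continuous family of such pairs, given in Eq. (24). For $J=4$, Eqs. (1) and (24) give all the pairs.

Section 2 introduces a representation of the thermal state in which the problem no longer depends on $J$. Section 3 uses it to prove the five statements. Section 4 treats the linear and LMG Hamiltonians, and Section 5 gives a summary. The longer algebraic steps are in the appendices.

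## 2. Thermal density matrix of a quadratic spin Hamiltonian

Let $n=2J+1$ and $\rho=e^{-\beta H}/Z$, with $0<\beta<\infty$. Until Section 4.2 we absorb $\beta$ into $H$. After removing a constant, the Hamiltonian is the traceless operator
$$
H=\sum_{i,j}Q_{ij}J_iJ_j+\sum_i h_iJ_i , \tag{2}
$$
where $Q$ is real, symmetric and traceless, and $h$ is real. Since $H=-\ln\rho+\frac1n{\rm Tr}\ln\rho$, the point of $t$-space and the spectrum of $H$ carry the same information.

Equivalence means $(Q,h)\sim(RQR^T,Rh)$ with $R\in{\rm O}(3)$, where $R=-1$ is time reversal. Let $e_1\ge e_2\ge e_3$ be the eigenvalues of $Q$, and let $h_1,h_2,h_3$ be the components of $h$ along its principal axes. We write
$$
P(x)=\det(x-Q)=x^3-5ax-7b,\qquad \mu_k=h^TQ^kh . \tag{3}
$$
Note that $a={\rm tr}\,Q^2/10\ge0$. The five numbers $a,b,\mu_0,\mu_1,\mu_2$ determine the class of $H$. Indeed, $a$ and $b$ fix the $e_i$, and a Vandermonde system then fixes the squared length of the projection of $h$ on each eigenspace.

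### 2.1. Laurent representation

Let $\wp=\wp_{a,b}(z)=z^{-2}+\sum_{k\ge2}c_kz^{2k-2}$ be the Weierstrass series that solves $(d\wp/dz)^2=4P(\wp)$. Its coefficients are [13]
$$
c_2=a,\qquad c_3=b,\qquad c_k=\frac{3}{(2k+1)(k-3)}\sum_{j=2}^{k-2}c_jc_{k-j}\quad(k\ge4). \tag{4}
$$
Only formal series are needed, so $P$ may have multiple roots. With $\nu=n^2-\frac14$, we associate with $H$ the series
$$
V=\wp+\sum_{i=1}^3\frac{r_i}{\wp-e_i}=\frac1{z^2}+\sum_{k\ge2}v_kz^{2k-2},\qquad r_i=\frac{h_i^2-\frac14P'(e_i)}{\nu}. \tag{5}
$$
For distinct $e_i$ this is, up to a constant, a potential of Darboux-Treibich-Verdier type [14].

Define polynomials $\psi_k(E)$ by $\psi_0=1$ and
$$
k(n-k)\psi_k=E\psi_{k-1}-\frac\nu4\sum_{j=2}^kv_j\psi_{k-j},\qquad 1\le k\le n-1 . \tag{6}
$$
We claim that
$$
\det(E-H)=[(n-1)!]^2\Big(E\psi_{n-1}-\frac\nu4\sum_{j=2}^nv_j\psi_{n-j}\Big). \tag{7}
$$
This identity is a form of the correspondences in [7, 9]. We derive it directly, in three steps, so that all degenerate cases are included.

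(i) *Tridiagonal form.* We use the rotation of [4]. Put $e=e_2$ and take its principal axis as the $y$ axis. On the orthogonal plane, $Q-e$ has eigenvalues $e_1-e\ge0\ge e_3-e$, so the $x$ axis can be chosen with $Q_{xx}=e$. Then
$$
H=e\,[J(J+1)-3J_z^2]+\gamma(J_xJ_z+J_zJ_x)+h_xJ_x+h_yJ_y+h_zJ_z ,
$$
with $\gamma=Q_{xz}$. This matrix is tridiagonal in the basis $|J,m\rangle$, and
$$
H_{mm}=e[J(J+1)-3m^2]+h_zm,\qquad |H_{m+1,m}|^2=(J-m)(J+m+1)\,w_m ,
$$
where $4w_m=[\gamma(2m+1)+h_x]^2+h_y^2$. With $\xi=x-e$ and $\ell=h_z\xi+\gamma h_x$, inversion of a $2\times2$ block gives
$$
P=\xi(\xi^2+3e\xi-\gamma^2),\qquad h^T(x-Q)^{-1}h=\frac{h_x^2+h_y^2}{\xi}+\frac{\ell^2}{P}. \tag{8}
$$

(ii) *Expansion in $z$.* Let $\mathcal D=E+\frac14(d^2/dz^2-\nu V)$, and consider a series $\psi=z^{1/2-n}(1+\psi_1z^2+\psi_2z^4+\cdots)$. The condition $\mathcal D\psi=O(z^{n-3/2})$ is exactly Eq. (6). When it holds, the coefficient of $z^{n-3/2}$ in $\mathcal D\psi$ is the last factor of Eq. (7), whatever the values of $\psi_n,\psi_{n+1},\dots$

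(iii) *Expansion in $\xi$.* Put $x=\wp(z)$, so that $d^2/dz^2=4P\,d^2/dx^2+2P'\,d/dx$. The identity $P'^2/P=9x+\sum_iP'(e_i)/(x-e_i)$ gives
$$
\mathcal D(P^{1/4}y)=P^{1/4}\Big\{(Py')'+\Big[E-\tfrac14(n^2-4)x-\tfrac14h^T(x-Q)^{-1}h\Big]y\Big\}.
$$
Let $g=1+O(1/x)$ be the series with $g'/g=\ell/(2P)$. By Eq. (8), $\mathcal D(P^{1/4}gf)=P^{1/4}g\,(E-K)f$, where
$$
Kf=-(Pf')'-\ell f'-\tfrac12h_zf+\tfrac14\Big[(n^2-4)x+\frac{h_x^2+h_y^2}{\xi}\Big]f .
$$
On the powers $f_m=\xi^{-m-1/2}$ this operator acts as
$$
Kf_m=(J+m)(J-m+1)f_{m-1}+H_{mm}f_m+w_mf_{m+1}.
$$
Order the basis by increasing $m$. Let $\phi_m$ be the leading principal minor of $E-H$ of order $J+m$, divided by $\prod_{k=1}^{J+m}k(n-k)$. For $f=\sum_{m=-J}^J\phi_mf_m$, the three-term recurrence of the minors yields
$$
(E-K)f=\frac{\det(E-H)}{[(n-1)!]^2}\,f_J-w_J\phi_Jf_{J+1}.
$$
The series $P^{1/4}gf$ has the form considered in (ii), and $P^{1/4}gf_J=z^{n-3/2}[1+O(z^2)]$. Comparison with (ii) proves Eq. (7).

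Assign weight 1 to $E$ and weight $k$ to $v_k$. Equation (7) is then homogeneous, so the coefficient of $E^{n-k}$ is a multiple of $v_k$ plus a polynomial in $v_2,\dots,v_{k-2}$. That multiple is non-zero, because the factors on the left of Eq. (6) are positive and all terms linear in $v_k$ carry the same sign. Together with Newton's identities this gives the basic property of the representation:

*For each $k\le n$, the moments ${\rm Tr}H^2,\dots,{\rm Tr}H^k$ and the coefficients $v_2,\dots,v_k$ determine each other.*

In particular, two thermal states have the same point in $t$-space if and only if they have the same $v_2,\dots,v_n$.

### 2.2. Relations among the coordinates

Expansion of Eq. (5) gives
$$
\nu v_2=(n^2-4)a+\mu_0,\qquad \nu v_3=(n^2-16)b+\mu_1,\qquad \nu v_4=\tfrac13(n^2-64)a^2+\mu_2-a\mu_0 . \tag{9}
$$
Thus $(a,b,v_2,v_3,v_4)$ also determine the class of $H$, and the problem is to recover $a$ and $b$.

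We call a series *admissible* for $(a,b)$ if it has the form $\wp+N(\wp)/P(\wp)$, with $N$ a polynomial of degree at most two. Such a series is determined by $a,b,v_2,v_3,v_4$. Its next coefficients are (Appendix A)
$$
v_5=3av_3+6bv_2-\tfrac{96}{11}ab, \tag{10}
$$
$$
v_6=2av_4+5bv_3+\tfrac83a^2v_2-\tfrac{64}{39}(2a^3+3b^2). \tag{11}
$$
To state the following three relations we introduce
$$
\delta_4=v_4-\tfrac13v_2^2,\quad \delta_5=v_5-\tfrac3{11}v_2v_3,\quad \delta_6=v_6-\tfrac1{13}(2v_2v_4+v_3^2),\quad \delta_7=v_7-\tfrac29v_2v_5 ,
$$
all of which vanish for a Weierstrass series. Every admissible series satisfies
$$
9\delta_7=22a\delta_5+36b\delta_4, \tag{12}
$$
$$
102v_8-5v_3v_5-15v_2v_6=5\,(39a\delta_6+77b\delta_5+24a^2\delta_4), \tag{13}
$$
$$
19v_9-\tfrac53v_4v_5-v_3v_6=a\big(\tfrac{77}2\delta_7+\tfrac{77}9v_2\delta_5-7v_3\delta_4\big)+65b\delta_6+\tfrac{88}9a^2\delta_5 . \tag{14}
$$
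The spin does not appear in Eqs. (10)–(14).

The series of a physical Hamiltonian has three additional properties. The roots of $P$ are real. As a function of $x=\wp$, $V$ has at most simple poles. Finally, by Eq. (5),
$$
P'(e_2)<0<r_2\qquad\text{whenever}\quad e_1>e_2>e_3 . \tag{15}
$$

## 3. Geometric properties of the thermal map

In Sections 3.1–3.3, $H$ and $\tilde H$ are inequivalent Hamiltonians with the same $v_2,\dots,v_9$. Then $(a,b)\ne(\tilde a,\tilde b)$, and Eqs. (10)–(14) hold for both sets of parameters. We determine all such pairs.

### 3.1. Axial pairs

Suppose first that $a=\tilde a$. Subtracting the two copies of Eqs. (12), (13) and (14) gives, in turn, $\delta_4=0$, $\delta_5=0$ and $\delta_6=0$. Suppose instead that $a\ne\tilde a$ and $\delta_4=0$. Then Eqs. (12) and (13) again give $\delta_5=\delta_6=0$.

In both cases, Eqs. (12) and (13) express $v_7$ and $v_8$ through the lower coefficients alone. The same equations apply to the Weierstrass series $\wp_{v_2,v_3}$, so $V-\wp_{v_2,v_3}=O(z^{16})$. The second-order differential equation of that series then implies
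$$
F:=\frac{d^2V}{dz^2}-6V^2+10v_2=O(z^{14})=O(x^{-7}).
$$
But $P^2F$ is a polynomial in $x$, and $P^2$ has degree six. Hence $F=0$.

Let $e$ be a root of $P$ of any multiplicity, and let $r$ be the residue of $V$ at $x=e$. The coefficient of $(x-e)^{-2}$ in $F$ gives
$$
6r\,[P'(e)-r]=0 .
$$
By Eq. (15), $Q$ must have a multiple eigenvalue. At that eigenvalue $P'=0$, so $r=0$ and $h$ has no component in its eigenspace.

Therefore $H$ is equivalent to $qJ_z^2+h_zJ_z$, with $h_z=0$ if $q=0$. For $q\ne0$ the simple root has $P'=q^2$. The alternatives $r=0$ and $r=q^2$ give $h_z=\pm q/2$ and $h_z=\pm nq$, respectively. Thus $H$ is equivalent to one of the operators in Eq. (1), with $\epsilon=0$ allowed, and so is $\tilde H$.

Both operators have $v_2=16\epsilon^2/15$ and $v_3=128\epsilon^3/189$, so $H$ and $\tilde H$ have the same $\epsilon$. Being inequivalent, they form the pair (1). Conversely, both members of this pair have the spectrum $\epsilon(k-\frac12)^2$, $k=1,\dots,n$. They are inequivalent because their values of $a$ differ by a factor 16.

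### 3.2. Reduction of the remaining pairs

From now on $a\ne\tilde a$ and $\delta_4\ne0$. We write
$$
(a,b)=(\bar a-\alpha,\ \bar b-\kappa\alpha),\qquad(\tilde a,\tilde b)=(\bar a+\alpha,\ \bar b+\kappa\alpha),\qquad\alpha\ne0 ,
$$
and define
$$
X=7\bar b-15\kappa\bar a+11\kappa^3,\qquad Y=\alpha^2-\big(\tfrac53\bar a-\kappa^2\big)^2 .
$$
Subtracting the two copies of Eqs. (10) and (11) gives
$$
v_3+2\kappa v_2=\tfrac{32}{11}(\bar b+\kappa\bar a),\qquad 2v_4+5\kappa v_3+\tfrac{16}3\bar av_2=\tfrac{128}{39}(3\bar a^2+\alpha^2+3\kappa\bar b). \tag{16}
$$
These equations fix $v_3$ and $v_4$ in terms of $v_2$. Together with Eq. (10) they imply (Appendix B)
$$
11\delta_5+18\kappa\delta_4=\big(\tfrac{90}{11}v_2-\tfrac{864}{143}\kappa^2\big)X-\tfrac{864}{13}\kappa Y . \tag{17}
$$
The difference and the mean of the two copies of Eq. (12), and the difference for Eq. (13), give
$$
11\delta_5=-18\kappa\delta_4,\qquad\delta_7=4(\bar b-\kappa\bar a)\delta_4,\qquad13\delta_6=(42\kappa^2-16\bar a)\delta_4 . \tag{18}
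$$
Inserting these in the difference for Eq. (14), and using Eq. (16), we obtain
$$
0=\delta_4\big[154(\bar b-\kappa\bar a)-7(v_3+2\kappa v_2)+210\kappa^3-112\kappa\bar a\big]=\tfrac{210}{11}\,\delta_4X .
$$
Hence $X=0$, and Eqs. (17) and (18) give $\kappa Y=0$.

To exclude $Y=0$ we use the classical Landen transformation. Let $e$ be a root of $P$, and put $d=P'(e)$ and $\xi=\wp_{a,b}-e$. Then
$$
\wp_{a+d,\,b+ed}=\wp_{a,b}+\frac d\xi . \tag{19}
$$
Indeed, the cubics belonging to $(a,b)$ and $(a+d,b+ed)$ are
$$
\xi(\xi^2+3e\xi+d)\qquad\text{and}\qquad(y+2e)\,[(y-e)^2-4d]. \tag{20}
$$
For $y=e+\xi+d/\xi$ the second is $(dy/d\xi)^2$ times the first, which proves Eq. (19).

Suppose now that $Y=0$. Exchanging $H$ and $\tilde H$ if necessary, we have $\alpha=\frac53\bar a-\kappa^2$. Then $P(\kappa)=-X=0$ and $P'(\kappa)=2\alpha$. So $(\tilde a,\tilde b)$ is the Landen transform of $(a,b)$, with $e=\kappa$ and $d=2\alpha\ne0$. Writing $\tilde\wp=\wp_{\tilde a,\tilde b}$, the series
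$$
W=\tilde\wp+\frac r{\tilde\wp+2\kappa}=\wp+\frac d\xi+\frac{r\,\xi}{\xi^2+3\kappa\xi+d} \tag{21}
$$
is admissible for both sets of parameters, and hence obeys Eq. (16). For $r=v_2-\tilde a$ it has the same $v_2,v_3,v_4$ as $V$, so that $V=W=\tilde V$. Moreover $r\ne0$, because $\delta_4\ne0$.

Since $P$ has real roots and $V$ has only simple poles in $x$, Eq. (21) requires $9\kappa^2>4d$. Since $\tilde P$ has real roots, $d>0$. Consequently $\tilde P$ has three distinct roots, and the middle one is $\kappa+2\sqrt d$ or $\kappa-2\sqrt d$. By Eq. (21), $\tilde V$ has no pole at either of these, which contradicts Eq. (15).

It follows that $\kappa=0$. The equation $X=0$ and Eq. (16) then give
$$
b=\tilde b=v_3=0 . \tag{22}
$$

### 3.3. Pairs with a symmetric spectrum

For $b=0$ and $a>0$, the eigenvalues of $Q$ are $0$ and $\pm\sqrt{5a}$, and $v_3=0$ means $r_1=r_3$. Two applications of Eq. (19) with $e=0$ give
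$$
\wp_{-4a,0}=\wp-\frac{5a}{\wp},\qquad\wp_{16a,0}=\wp-\frac{5a}\wp+\frac{20a\,\wp}{\wp^2-5a}.
$$
Therefore $V=A\,\wp_{a,0}+B\,\wp_{-4a,0}+C\,\wp_{16a,0}$, where
$$
A+B+C=1,\qquad r_1=r_3=10aC,\qquad r_2=-5a(B+C). \tag{23}
$$
By Eq. (4), all $v_k$ with odd $k$ vanish. Each $v_{2j}$ is a universal positive multiple of
$$
s_j=A\,a^j+B(-4a)^j+C(16a)^j .
$$
The linear functional defined by $\mathcal L(x^j)=s_j$ satisfies $\mathcal L(1)=1$ and annihilates all multiples of
$$
\pi_a(x)=(x-a)(x+4a)(x-16a).
$$
For $a=0$ one has $V=z^{-2}+v_2z^2$. We define $\mathcal L$ from the $v_{2j}$ with the same normalization, and it then annihilates the multiples of $x^2$.

Label the pair so that $0\le a<\tilde a$. The functionals of $H$ and $\tilde H$ coincide on polynomials of degree at most four. We use the fact that, for coprime polynomials of degrees $k$ and $l$, their multiples of degree below $k+l$ span all polynomials of degree below $k+l$. There are three cases.

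(i) If $a=0$, applying this fact to $x^2$ and $\pi_{\tilde a}$ gives $\mathcal L(1)=0$, which is impossible.

(ii) If $\tilde a=16a$, apply it to the two cubics divided by their common factor $x-16a$. Then $\mathcal L$ annihilates the multiples of $x-16a$ of degree at most four. Hence $3\delta_4=s_2-s_1^2=0$, contrary to our assumption.

(iii) Otherwise $\pi_a$ and $\pi_{\tilde a}$ are coprime. *The coefficients $v_{10}$ of $H$ and $\tilde H$ must then differ*, since agreement of the functionals up to degree five would give $\mathcal L(1)=0$.

It remains to find the pairs of case (iii). Among polynomials of degree at most four, the multiples of $\pi_a$ and $\pi_{\tilde a}$ span a hyperplane. This hyperplane is annihilated by
$$
f\mapsto\sum_{\pi_a(x)=0}\frac{f(x)}{\pi_a'(x)\,\pi_{\tilde a}(x)},
$$
so $\mathcal L$ is proportional to this functional. With $\tau=\tilde a/a$, normalization gives
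$$
16575\,(A,B,C)=\big(256(4+\tau)(16-\tau),\ -12(16\tau-1)(16-\tau),\ (4\tau+1)(16\tau-1)\big).
$$
The same argument applies to $\tilde H$, with $1/\tau$ in place of $\tau$. By Eqs. (5) and (23), the pair is equivalent to $H_{a,\tau}$ and $H_{\tau a,1/\tau}$, where
$$
\begin{aligned}
H_{a,\tau}&=\sqrt{5a}\,(J_1^2-J_3^2)+h_1(J_1+J_3)+h_2J_2,\\
h_1^2&=10a\Big[\frac{\nu(4\tau+1)(16\tau-1)}{16575}+\frac14\Big],\qquad
h_2^2=5a\Big[\frac{\nu(16\tau-1)(191-16\tau)}{16575}-\frac14\Big].
\end{aligned}\tag{24}
$$

Conversely, take $a>0$ and $\tau>1$ such that the squared fields of both Hamiltonians are non-negative. This excludes $\tau=16$. Their normalized functionals annihilate the same hyperplane, so they have the same $v_2,\dots,v_9$. They are inequivalent because $\tilde a\ne a$.

For $\frac14\le\tau\le4$ one has $(16\tau-1)(191-16\tau)\ge561$. Since $\nu\ge35/4$ for $J\ge1$, both squares in Eq. (24) are then strictly positive. The pairs thus exist for every $J\ge1$ and $1<\tau\le4$.

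For example, $J=4$, $a=1/5$ and $\tau=4$ give the isospectral Hamiltonians
$$
J_1^2-J_3^2+\sqrt{\tfrac{3554}{325}}\,(J_1+J_3)+\sqrt{\tfrac{12587}{325}}\,J_2,\qquad
2(J_1^2-J_3^2)+\sqrt{\tfrac{726}{325}}\,(J_1+J_3)+\sqrt{\tfrac{3228}{325}}\,J_2 .
$$

### 3.4. Dependence on the spin

We have shown that the inequivalent pairs with equal $v_2,\dots,v_9$ are among (1) and (24). The pairs (24) do agree up to $v_9$, and differ in $v_{10}$. By the basic property of Section 2.1, this proves statements 4 and 5. We now prove the other three.

For $n\le5$, the five parameters of a class are mapped polynomially to at most four coordinates. The generic fibre has positive dimension, which is statement 1.

For $n\ge6$, the unknowns $(a,b)$ satisfy Eqs. (10) and (11). Give $a$ and $b$ the weights 2 and 3. The leading parts of these equations are then multiples of $ab$ and $2a^3+3b^2$. On the solution set, every polynomial in $a,b$ therefore reduces to a combination of $1,a,b,a^2,a^3$. Hence there are at most five solutions.

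For $n=6$, Eq. (16) parametrizes the solutions with $a\ne\tilde a$ by five free numbers $(\bar a,\bar b,\alpha,\kappa,v_2)$. Near a pair (24) with $1<\tau\le4$, both members remain physical, because their $e_i$ are distinct and their $h_i^2$ are positive. The projection onto the first member is polynomial and finite-to-one. Its image thus has dimension five and contains an open set. This completes statement 2.

For $n\ge7$, Eq. (12) is also available. A pair with $a=\tilde a$ must have $\delta_4=0$. For a pair with $a\ne\tilde a$, the right-hand side of Eq. (17) must vanish, and this is a non-zero polynomial in the five free numbers. In either case the ambiguous classes form a set of dimension at most four, which is statement 3.

## 4. Applications to linear and Lipkin-type Hamiltonians

### 4.1. Linear Hamiltonian

For $Q=0$ one has $V=z^{-2}+|h|^2z^2/\nu$. The thermal curve of an equidistant spectrum is therefore, for every spin, the half-line
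$$
v_2>0,\qquad v_3=\dots=v_n=0 .
$$
This extends the qutrit and ququart curves of [2].

For $J\ge7/2$, no Hamiltonian with $Q\ne0$ reaches this curve. On it, $\delta_4\ne0$ and $\delta_5=\delta_6=\delta_7=0$, so Eq. (12) gives $b=0$ and Eq. (13) gives $a=0$.

This bound cannot be lowered. For $J=3$ consider
$$
H=\sqrt5\,(J_xJ_z+J_zJ_x)+2J_x+\sqrt{11}\,J_y ,
$$
which has $(a,b,\mu_0,\mu_1,\mu_2)=(1,0,15,0,20)$. Equations (9)–(12) give $\nu v_2=60$ and $v_3=\dots=v_7=0$. Its levels are thus exactly $\sqrt{60}\,m$, with $m=-3,\dots,3$.

### 4.2. Lipkin-Meshkov-Glick model

We now restore $\beta$ and use the notation of [2],
$$
H=2\omega\,(J_z+g_xJ_x^2+g_yJ_y^2),\qquad g_\pm=g_x\pm g_y,\qquad\omega>0 .
$$
The class of $\beta H$ is specified by $(\beta\omega,g_+,|g_-|)$. With $\eta=4\beta^2\omega^2$ and $e=Q_{zz}=-\frac23\beta\omega g_+$, its invariants are
$$
a=\frac{\eta}{60}(g_+^2+3g_-^2),\qquad 7b=e^3-5ae,\qquad\mu_k=\eta e^k .
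$$

*Unknown temperature.* For $\tau>1$, the field of $H_{a,\tau}$ is not along a principal axis. No pair (24) therefore consists of two LMG Hamiltonians. It follows that for every $J\ge4$ the point of $t$-space determines $(\beta\omega,g_+,|g_-|)$, except for the coincidences
$$
(\beta\omega,g_+,g_-)=(ns,\ \pm2/n,\ 0)\quad\text{and}\quad(2s,\ \pm4,\ 0),\qquad s>0 ,
$$
with equal signs. These are the pairs (1).

*Known temperature.* The maps of the parameter plane in [2] are drawn at fixed $\beta\omega$. In that setting the point of $t$-space determines $(g_+,|g_-|)$ for every $J\ge3/2$, without exceptions.

To see this, note that $\eta$ is known, so Eq. (9) fixes $a$ and then $e^2$. A second class could only have $\tilde e=-e\ne0$ and $\tilde b=-b$. This requires
$$
\nu v_3=(n^2-16)b+\eta e=0 ,
$$
which is impossible for $n=4$. For $n\ge5$ it implies $b\ne0$, and Eq. (10) then gives $v_2=16a/11$. Consequently
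$$
\eta=\frac{5(n^2+8)}{11}\,a,\qquad e^2=\frac{20(n^2-58)}{11(n^2-16)}\,a .
$$
This excludes $n=5,6,7$. For $n=8$ it gives $\nu v_4=\eta(e^2-a)<0$, whereas Eq. (12) requires $\delta_4=0$. For $n\ge9$, all the pairs found in Section 3 have $a\ne\tilde a$. This proves the assertion.

The qutrit behaves differently. Its levels, in units of $\omega$, are $2g_+$ and $g_+\pm\sqrt{4+g_-^2}$. The points $(g_+,g_-)=(-6,0)$, $(0,\sqrt{12})$ and $(6,0)$ lie in the three different regions of the phase diagram of [2]. All three have equidistant levels with spacing $4\omega$, and so have the same invariants at every temperature.

## 5. Summary and concluding remarks

The thermal state of a quadratic spin Hamiltonian has been described by $2J$ Laurent coefficients of an elliptic function. The relations among these coefficients do not depend on the spin, which allowed all dimensions to be treated together.

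Three sharp thresholds result. The ambiguity in the Hamiltonian becomes finite at $J=5/2$, disappears generically at $J=3$, and reduces to the axial pairs (1) at $J=9/2$. For $J\ge9/2$ the reconstruction is explicit. One computes $v_2,\dots,v_{10}$ from the moments of $\ln\rho$ and solves Eqs. (10) and (11). Among the at most five solutions, one keeps those that are physical and reproduce $v_7,\dots,v_{10}$. Equation (9) then gives the field.

For the LMG model at fixed $\beta\omega$, the invariants locate the system in its phase diagram for every $J\ge3/2$, up to the exchange of $g_x$ and $g_y$. No labelling of the levels is needed.

All these results concern exact data. We have not estimated the sensitivity of the reconstruction to errors, nor decided whether the bound of five classes is attained for $5/2\le J\le7/2$.

## Appendix A. Laurent coefficients

Equation (4) gives
$$
c_4=\frac{a^2}3,\quad c_5=\frac{3ab}{11},\quad c_6=\frac{2a^3+3b^2}{39},\quad c_7=\frac{2a^2b}{33},\quad c_8=\frac{5a^4}{663}+\frac{60ab^2}{2431},\quad c_9=\frac{29a^3b+11b^3}{2717}.
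$$
For a root $e$ of $P$, write $(\wp-e)^{-1}=\sum_{j\ge1}u_jz^{2j}$. Then $u_1=1$ and
$$
u_{j+1}=e\,u_j-\sum_{i=2}^jc_i\,u_{j+1-i}.
$$
Thus $u_2=e$ and $u_3=e^2-a$. Using $eu_2=u_3+a$ and $eu_3=4au_2+7b$, we find
$$
\begin{aligned}
u_4&=6b+3a\,u_2,\\
u_5&=\tfrac83a^2+5b\,u_2+2a\,u_3,\\
u_6&=\tfrac{140}{11}ab+\tfrac{22}3a^2u_2+4b\,u_3,\\
u_7&=\tfrac1{13}(60a^3+285b^2)+\tfrac{225}{11}ab\,u_2+5a^2u_3,\\
u_8&=38a^2b+\tfrac1{13}(211a^3+219b^2)\,u_2+\tfrac{156}{11}ab\,u_3 .
\end{aligned}
$$
The coefficients of $V$ are $v_k=c_k+\sum_ir_iu_{k-1}(e_i)$. The cases $k=2,3,4$ give Eq. (9), because $\sum e_i^2=10a$, $\sum e_i^3=21b$ and $\sum e_i^4=50a^2$.

For arbitrary $r_i$, the difference $v_k-c_k$ is obtained from $u_{k-1}$ by the replacement $(1,u_2,u_3)\to(v_2-a,\ v_3-b,\ v_4-a^2/3)$. This yields Eqs. (10) and (11), and
$$
\begin{aligned}
v_7&=4bv_4+\tfrac{22}3a^2v_3+\tfrac{140}{11}abv_2-\tfrac{64}3a^2b,\\
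v_8&=5a^2v_4+\tfrac{225}{11}abv_3+\tfrac1{13}(60a^3+285b^2)v_2-\tfrac{320}{51}a^4-\tfrac{720}{17}ab^2,\\
v_9&=\tfrac{156}{11}abv_4+\tfrac1{13}(211a^3+219b^2)v_3+38a^2bv_2-\tfrac{1120}{19}a^3b-\tfrac{320}{19}b^3 .
\end{aligned}
$$
By partial fractions, these formulas hold for every admissible series when the roots of $P$ are distinct. They are polynomial identities in $a$, $b$ and the coefficients of $N$, so they also hold for multiple roots.

Put $S_5=\frac{96}{11}ab$ and $S_6=\frac{64}{39}(2a^3+3b^2)$. Comparing the coefficients of $1,v_2,v_3,v_4$, one checks that the last three formulas can be rewritten as
$$
\begin{aligned}
9v_7&=22av_5+36bv_4-2v_2S_5,\\
102v_8&=195av_6+385bv_5+120a^2v_4-5v_3S_5-15v_2S_6,\\
19v_9&=\tfrac{77}2av_7+65bv_6+\tfrac{88}9a^2v_5-\tfrac53v_4S_5-v_3S_6 .
\end{aligned}
$$
Equations (10) and (11) state that $S_5=3av_3+6bv_2-v_5$ and $S_6=2av_4+5bv_3+\frac83a^2v_2-v_6$. Substituting these and collecting the terms in $a$, $b$ and $a^2$ gives Eqs. (12)–(14). In the last of them we have used
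$$
\tfrac{77}2v_7-7v_3v_4=\tfrac{77}2\delta_7+\tfrac{77}9v_2\delta_5-7v_3\delta_4 .
$$

## Appendix B. Derivation of Eq. (17)

By definition,
$$
11\delta_5+18\kappa\delta_4=11v_5+18\kappa v_4-3v_2(v_3+2\kappa v_2).
$$
The mean of the two copies of Eq. (10), combined with the first of Eqs. (16), is
$$
11v_5=96\kappa(\bar a^2-\alpha^2)+66(\bar b-\kappa\bar a)v_2 .
$$
Eliminating $v_3$ and $v_4$ with Eq. (16) gives
$$
11\delta_5+18\kappa\delta_4=\tfrac{90}{11}v_2X+\kappa\Big[\tfrac{2400}{13}\bar a^2-\tfrac{864}{13}\alpha^2-\tfrac{6048}{143}\kappa\bar b-\tfrac{1440}{11}\kappa^2\bar a\Big].
$$
With $7\bar b=X+15\kappa\bar a-11\kappa^3$, the bracket becomes $-\frac{864}{143}\kappa X-\frac{864}{13}Y$, which proves Eq. (17).
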